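\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb C}\def\NN{\mathbb N}\def\QQ{\mathbb Q}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cC{\mathcal C}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cN{\mathcal N}\def\cS{\mathcal S}\def\cU{\mathcal U}
\def\one{\mathbf 1}\def\bs{\mathbf s}
\def\ot{{\overline\tau}}\def\os{{\overline\sigma}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tdeg}{tdeg}

\begin{document}

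\title[Gevrey orders and Nilsson directions]{Gevrey orders and Nilsson directions for $A$-hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C70, 32C38, 13N10, 13D45, 14M25.}
\keywords{$A$--hypergeometric system, Gevrey series, formal Nilsson series, local cohomology.}

\begin{abstract}
For every matrix, parameter and coordinate subspace $Y$, we show that a formal solution of the $A$--hypergeometric system along $Y$ is Gevrey of order $\bs$ if and only if it is a formal Nilsson solution in a direction determined by $\bs$. We deduce the dimension of each step of the Gevrey filtration at generic points of $Y$, the parameters at which it jumps, a sharp upper bound, and the exact condition under which the Gevrey and Nilsson spaces agree for all parameters.
\end{abstract}
\maketitle

\section*{Introduction}

Let $A=(a_{ij})=(a_1\cdots a_n)$ be a $d\times n$ integer matrix whose columns generate $\ZZ^d$, and let $\beta\in\CC^d$. The toric ideal and the Euler operators
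$$I_A=\langle\partial^m-\partial^{m'}\mid m,m'\in\NN^n,\ Am=Am'\rangle,\qquad E_i-\beta_i=\sum_j a_{ij}x_j\partial_j-\beta_i$$
generate a left ideal $H_A(\beta)$ of the Weyl algebra $D$, the $A$--hypergeometric system \cite{GKZ}. The module $M_A(\beta)=D/H_A(\beta)$ is holonomic \cite{Ado}. We write $\varepsilon(A)$ for the set of $\beta$ at which its rank exceeds the normalized volume $\vol(A)$. For pointed $A$, this set is a finite union of proper affine subspaces determined by the local cohomology of $S_A=\CC[\partial]/I_A$, and it is empty exactly when $S_A$ is Cohen--Macaulay \cite{MMW}.

Two kinds of formal solutions have been studied. The first are the Gevrey series along a coordinate subspace $Y_\tau=\{x_j=0,\ j\notin\tau\}$. For very generic $\beta$, Fern\'andez-Fern\'andez \cite{Fer10} found a basis of $\vol(\tau)$ such solutions and their Gevrey orders. She also showed that $\vol(\tau)$ is a lower bound for the dimension for all $\beta$. Solutions modulo convergent series along a coordinate hyperplane are treated, for pointed $A$, in \cite{BF} and \cite{Tan}. The latter paper proves that their dimension is Zariski upper semicontinuous in $\beta$.

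The second kind are the formal Nilsson solutions in a direction $w$ of Dickenstein, Mart\'inez and Matusevich \cite{DMM}, which extend the canonical series of \cite{SST}. They form a space $\cN_w(H_A(\beta))$. Algebraic descriptions of logarithmic series solutions for all parameters are due to Okuyama and Saito \cite{OS} and Okuyama \cite{Oku}.

The two kinds were compared in \cite[Theorems 3.3 and 3.4]{Fer20}. If $A_\tau$ is pointed of rank $d$, the Gevrey solutions at the points of a certain open subset of $Y_\tau$ lie in $\cN_w(H_A(\beta))$ for a suitable $w$. If $A$ is pointed and $\pos(\tau)=\pos(A)$, the two spaces coincide, and their dimension is $\vol(\tau)$ for $\beta\notin\varepsilon(A)$. These results do not distinguish between Gevrey orders.

Here we make the comparison for each order, with no assumption on $A$, $\tau$, $\beta$ or the point of $Y_\tau$. Every formal solution $f=\sum f_\alpha(x_\tau)x_\ot^\alpha$ has a Nilsson expansion, and the support of this expansion determines the size of each $f_\alpha$ up to a geometric factor. As a consequence,
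$$f\text{ is Gevrey of order }\bs\iff f\in\cN_w(H_A(\beta))$$
for a suitable perturbation $w$ of $(\one,\bs)$, see Theorem \ref{thm:main}. At generic points we then compute the dimension of the space of solutions of order $\bs$ for every $\beta$ (Proposition \ref{prop:dim}) and find the parameters where it jumps (Theorem \ref{thm:jumps}). This space equals $\cN_w(H_A(\beta))$ for all $\beta$ if and only if each $a_j/s_j$, $j\notin\tau$, lies in the convex hull of $A_\tau$ and the origin. If this fails and $A$ is pointed, the dimension jumps on a Zariski dense set, even when $S_A$ is normal (Theorem \ref{thm:equal}). Finally, Theorem \ref{thm:bound} gives the largest possible dimension for each $d$ and each positive value of $\vol(\tau)$.

\section{Preliminaries.}

\subsection{Notation.}
We fix an arbitrary subset $\tau\subseteq\{1,\dots,n\}$, with complement $\ot$. The columns indexed by $\tau$ form the matrix $A_\tau$. They span the cone $\pos(\tau)$ and the sets $\NN\tau$, $\ZZ\tau$, $\RR\tau$, $\CC\tau$. Their convex hull with the origin is $\Delta_\tau$, and $\vol(\tau)$ is $d!$ times its Euclidean volume. A \emph{face} $F$ of $\tau$ is the set of all $j\in\tau$ with $a_j$ in a given face of $\pos(\tau)$, and $\dim F=\dim\RR F$. The matrix $A$ is \emph{pointed} if $\varnothing$ is one of its faces. If $F$ is the smallest face of $\tau$ containing $\sigma$, then
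\begin{equation}\label{eq:face}
\NN\tau+\ZZ\sigma=\NN\tau+\ZZ F,
\end{equation}
since a multiple of $\sum_{j\in\sigma}a_j$ is a positive integer combination of all the $a_j$, $j\in F$.

We put $L=\ker_\ZZ(A)$, $L_\sigma=\{u\in L\mid u_j\ge0\text{ for }j\notin\sigma\}$ and $\one=(1,\dots,1)$. For $v\in\CC^n$,
$$\|v\|=\sum_j|v_j|,\qquad \deg v=\Re\sum_jv_j,\qquad \nu(v)=\{j\mid v_j\notin\NN\}.$$
The ring $S_A$ is $\ZZ^d$--graded with $\partial_j$ in degree $a_j$. For a graded module $H$, $\tdeg H$ is the set of $b\in\ZZ^d$ with $H_b\neq0$.

\subsection{Regular triangulations.}
For $w\in\RR^n_{>0}$, let $T_w=T_w(A)$ be the simplicial complex of all $\sigma$ for which some $c\in\RR^d$ satisfies
\begin{equation}\label{eq:c}
\langle c,a_j\rangle\le w_j\ \text{ for all }j,\qquad \langle c,a_j\rangle=w_j\ \text{ for }j\in\sigma.
\end{equation}
By Farkas' lemma,
\begin{equation}\label{eq:farkas}
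\sigma\in T_w\iff\langle w,u\rangle\ge0\ \text{ for all }u\in L_\sigma.
\end{equation}
We call $w$ \emph{generic} if its entries are linearly independent over $\QQ$. Then $T_w$ is a regular triangulation of $A$, taken with all its faces. The columns of each $\sigma\in T_w$ are linearly independent, and the cones $\pos(\sigma)$ form a fan with support $\pos(A)$.

We fix a generic $\omega\in\RR^\tau_{>0}$ such that $T:=T_\omega(A_\tau)\subseteq T_\one(A_\tau)$. Any generic $\omega$ near $\one$ will do. The simplices $\Delta_\sigma$, $\sigma\in T$, then triangulate $\Delta_\tau$. For $\bs\in\RR^\ot_{>0}$, let $(\one,\bs)\in\RR^n$ have entries $1$ on $\tau$ and $s_j$ on $\ot$, and put
$$T^\bs:=T\cap T_{(\one,\bs)}.$$
By \eqref{eq:c}, $T^\bs=T$ when all the $s_j$ are large. A generic $w$ is \emph{adapted to} $\bs$ if $\{\sigma\in T_w\mid\sigma\subseteq\tau\}=T^\bs$.

\begin{lemma}\label{lem:adapted}
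Let $w^\infty=(\omega,\omega')$ be generic, with all the entries of $\omega'$ large. Then $w^\infty$ is adapted to every large $\bs$. For any $\bs$, the vector $(\one,\bs)+\epsilon w^\infty$ is adapted to $\bs$ for all small $\epsilon>0$ outside a countable set.
\end{lemma}

\begin{proof}
A simplex of $T_w$ contained in $\tau$ always lies in $T_{w_\tau}(A_\tau)$, and $T\subseteq T_{w^\infty}$ by \eqref{eq:c}. This proves the first claim. The vector $w=(\one,\bs)+\epsilon w^\infty$ is generic for all but countably many $\epsilon$. By \eqref{eq:farkas} we have $T^\bs\subseteq T_w$, and $T_w\subseteq T_{(\one,\bs)}$ for small $\epsilon$. Likewise $T\subseteq T_{\one+\epsilon\omega}(A_\tau)$, with equality because both triangulate $\pos(\tau)$. So a simplex of $T_w$ contained in $\tau$ lies in $T^\bs$.
\end{proof}

Up to a scalar, $w^\infty$ is the direction used in \cite{Fer20}.

\subsection{Gevrey solutions.}
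For $p\in Y_\tau$, let $\cG_p$ be the space of formal solutions $f=\sum_{\alpha\in\NN^\ot}f_\alpha(x_\tau)x_\ot^\alpha$ of $H_A(\beta)$ whose coefficients are holomorphic on a common neighborhood of $p$ in $Y_\tau$. Comparing coefficients shows that
\begin{equation}\label{eq:coeff}
f_\alpha\text{ is a solution of }H_{A_\tau}(\beta-A_\ot\alpha).
\end{equation}
This system has $d$ Euler operators whatever the rank of $A_\tau$. As in \cite{Fer10}, $f$ is \emph{Gevrey of order} $\bs$ at $p$ if
$$\sup_B|f_\alpha|\le C^{1+\|\alpha\|}\prod_{j\in\ot}(\alpha_j!)^{s_j-1}$$
for some constant $C$, some neighborhood $B$ of $p$ and all $\alpha$. These solutions form the subspace $\cG_p^\bs$. The usual order $s\in\RR$ corresponds to $\bs=s\one$.

\subsection{Formal Nilsson solutions.}
A \emph{logarithmic series} is a formal sum $\phi=\sum_vx^vp_v(\log x)$, where the $p_v$ are polynomials of bounded degree and $\supp\phi=\{v\mid p_v\ne0\}$ meets finitely many cosets of $\ZZ^n$ in $\CC^n$. It is a \emph{logarithmic solution} if $H_A(\beta)$ annihilates it. The Euler operators then force $Av=\beta$ on $\supp\phi$. A coset of $L$ in $\{v\mid Av=\beta\}$ will be called a \emph{class}. The part of a logarithmic solution supported on one class is again a solution.

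A generic $w$ lies on no rational hyperplane, so it is a weight vector in the sense of \cite{DMM,Fer20} for every $\beta$. The space $\cN_w(H_A(\beta))$ of \cite[Definition 2.6]{DMM} is spanned by the \emph{basic} solutions. These are the logarithmic solutions $\phi$ supported on one class for which some $v^0\in\supp\phi$ satisfies $\langle w',v-v^0\rangle\ge0$ for all $v\in\supp\phi$ and all $w'$ in a neighborhood of $w$.

\section{Supports and coefficients of logarithmic solutions of $H_A(\beta)$.}

The \emph{type} of a monomial $x^v(\log x)^k$ is $\nu(v)\cup\supp(k)$, the set of variables in which it is not polynomial. For a simplicial complex $\Sigma$ on $\{1,\dots,n\}$, let $\cS(\Sigma)$ be the space of logarithmic solutions all of whose monomials have type in $\Sigma$. Clearly $\cS(\Sigma)\cap\cS(\Sigma')=\cS(\Sigma\cap\Sigma')$.

Let $P=\CC[t_1,\dots,t_n]$ and $t^\sigma=\prod_{j\in\sigma}t_j$, and let $\Theta$ be the sequence of the $d$ linear forms $\sum_ja_{ij}t_j$. For a class $\gamma$, the set $\zeta(\gamma)=\{j\mid v_j\notin\ZZ\}$ does not depend on $v\in\gamma$. For $v\in\gamma+\ZZ^n$ put
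$$g_v(t)=\frac{t^{\zeta(\gamma)}}{\prod_j\Gamma(v_j+t_j+1)}=t^{\nu(v)}\kappa_v(t),$$
so that $\kappa_v(0)\neq0$. Let $J_\gamma\subseteq P$ be the ideal generated by the $t^{\nu(v)}$, $v\in\gamma$. All linear forms on ideals of $P$ are assumed to vanish in large degrees. They can thus be applied to power series in $t$, and we expand $x^{v+t}=x^v\exp\langle t,\log x\rangle$.

The next statement is a version of the Frobenius method. Its first assertion restates the normalized coefficient equations of \cite[Section 4]{OS} and \cite{Oku}. The use of $\Gamma$--series with values in Stanley--Reisner modules goes back to \cite{Sti,BoH}. We include a proof.

\begin{prop}\label{prop:frob}
The logarithmic solutions supported on $\gamma$ correspond bijectively to the linear forms $\lambda$ on $J_\gamma$ that vanish on $\Theta J_\gamma$, through
$$\phi_\lambda=\sum_{v\in\gamma}\lambda\big(g_v(t)x^{v+t}\big).$$
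Moreover:
\begin{enumerate}
\item[i)] $\phi_\lambda\in\cS(\Sigma)$ if and only if $\lambda(t^m)=0$ for all $t^m\in J_\gamma$ with $\supp(m)\notin\Sigma$.
\item[ii)] If a monomial $x^v(\log x)^k$ of type $\sigma$ occurs in $\phi_\lambda$, then $\supp\phi_\lambda$ contains every $v'\in\gamma$ with $\nu(v')\subseteq\sigma$. In particular it contains $v+L_\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\kappa_v$ is a unit, a logarithmic series supported on $\gamma$ is uniquely of the form $\phi=\sum_v\lambda_v(g_vx^{v+t})$, where the $\lambda_v$ are linear forms on $t^{\nu(v)}P$ vanishing above a common degree. We have $\partial^m(g_vx^{v+t})=g_{v-m}x^{v-m+t}$. So if $Am=Am'$, the equation $\partial^m\phi=\partial^{m'}\phi$ says that $\lambda_v=\lambda_{v'}$ on $t^{\nu(z)}P$ whenever $z=v-m=v'-m'$. Here $\nu(z)\supseteq\nu(v)\cup\nu(v')$, with equality when $m$ and $m'$ are the positive and negative parts of $v-v'$. Hence $I_A\phi=0$ if and only if any two $\lambda_v$ agree on the intersection of their domains. As these domains are monomial ideals, this means that the $\lambda_v$ are restrictions of one form $\lambda$ on $J_\gamma$. Since $(E_i-\beta_i)x^{v+t}=(\sum_ja_{ij}t_j)x^{v+t}$, the Euler equations say that $\lambda(\Theta J_\gamma)=0$.

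The coefficient of $x^v(\log x)^k$ in $\phi_\lambda$ is $\lambda(t^kg_v)/k!$. If it is nonzero and the type is $\sigma$, then $\lambda$ is nonzero on $t^\sigma P$, and so on $t^{\nu(v')}P$ for $\nu(v')\subseteq\sigma$. This gives ii) and the ``if'' part of i). For the converse, suppose that $\lambda(t^m)\ne0$ with $\supp(m)\notin\Sigma$, and take such an $m$ of maximal degree. Write $t^m=t^kt^{\nu(v)}$ with $v\in\gamma$. Then $\lambda(t^kg_v)=\kappa_v(0)\lambda(t^m)\neq0$, so a monomial of type $\supp(m)$ occurs.
\end{proof}

\begin{cor}\label{cor:nilsson}
Let $\phi$ be a logarithmic solution and $w\in\RR^n_{>0}$.
\begin{enumerate}
\item[i)] If $\phi\in\cS(T_w)$, then $\Re\langle w,v\rangle$ is bounded below on $\supp\phi$. Otherwise $\supp\phi$ contains a set $v+\NN u$ with $u\in L$ and $\langle w,u\rangle<0$.
\item[ii)] If $w$ is generic, then $\cN_w(H_A(\beta))=\cS(T_w)$. For $\phi$ in this space there are $\delta,C>0$ with $\Re\langle w,v\rangle\ge\delta\|v\|-C$ on $\supp\phi$.
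\end{enumerate}
\end{cor}

\begin{proof}
If $Av=\beta$ and $\nu(v)\subseteq\sigma\in T_w$, with $c$ as in \eqref{eq:c}, then
$$\langle w,v\rangle=\langle c,\beta\rangle+\sum_{j\notin\sigma}(w_j-\langle c,a_j\rangle)v_j,$$
and all terms of the last sum are nonnegative. This gives the first part of i). The second follows from \eqref{eq:farkas} and Proposition \ref{prop:frob} ii).

Let $w$ be generic. By i), basic solutions lie in $\cS(T_w)$. In the formula above we may take $\#\sigma=d$. Then $w_j>\langle c,a_j\rangle$ for $j\notin\sigma$, and $v_\sigma$ is an affine function of $v_\os$, which gives the inequality in ii). Now let $0\ne\phi\in\cS(T_w)$ be supported on one class. By this inequality and genericity, $\Re\langle w,v\rangle$ attains its minimum on $\supp\phi$ at a unique $v^0$, and $\langle w,v-v^0\rangle\ge\delta'\|v-v^0\|$ for some $\delta'>0$. So $\phi$ is basic.
\end{proof}

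We write $\|p\|$ for the largest modulus of a coefficient of a polynomial $p$. For series without logarithms, estimates like the next one appear in \cite[Section 3]{Fer10}.

\begin{lemma}\label{lem:stirling}
Let $\phi=\sum x^vp_v(\log x)$ be a logarithmic solution and put $R_v=2+\|v\|$. For $v\in\supp\phi$,
$$\log\|p_v\|=-\deg(v)\log R_v+O(R_v).$$
\end{lemma}

\begin{proof}
We may assume $\phi=\phi_\lambda$. Then $p_v(y)=\kappa_v(\partial_y)q_{\nu(v)}(y)$, where $q_\sigma(y)=\lambda(t^\sigma e^{\langle t,y\rangle})$. For $v\in\supp\phi$, the polynomial $q_{\nu(v)}$ is one of finitely many nonzero polynomials.

Fix $v^0\in\gamma$ and put $k=v-v^0$. Lowering a coordinate $v_j=z$ by one multiplies $\kappa_v$ by $z+t_j$ if $z\ne0$, and by $1$ if $z=0$. So $\kappa_v/\kappa_v(0)$ is a fixed unit times at most $\|k\|$ factors $(1+t_j/z)^{\pm1}$, with $z$ bounded away from $0$. These factors act with uniformly bounded norm on polynomials of bounded degree, and so do their inverses. Therefore $\log\|p_v\|=\log|\kappa_v(0)|+O(R_v)$.

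The same recursion and Stirling's formula give $\log|\kappa_v(0)|=-\sum_jk_j\log(1+|k_j|)+O(R_v)$. Since $k_j=O(R_v)$, we have $k_j\log\big(R_v/(1+|k_j|)\big)=O(R_v)$. Finally, $\sum_jk_j=\deg v+O(1)$.
\end{proof}

\section{Gevrey orders versus Nilsson directions.}

Let $Y^\circ$ be the set of $p\in Y_\tau$ such that the principal symbols of the elements of $I_{A_\tau}$ and the forms $\sum_{j\in\tau}a_{ij}p_j\xi_j$ have no common zero $\xi\ne0$ in $\CC^\tau$; compare the nondegeneracy condition of \cite{Ado}. For each $N\ge1$, the points $p$ at which the ideal of these polynomials contains all forms of degree $N$ make up a Zariski open set. These sets increase with $N$ and their union is $Y^\circ$. Hence $Y^\circ$ is one of them, and we fix the corresponding $N$.

Let $\sigma\subseteq\tau$ with $\sigma\notin T$. The vector $\sum_{j\in\sigma}a_j$ lies in a cone of $T$. So there are $m=m^\sigma$ and $m'$ in $\NN^\tau$ with $A_\tau m=A_\tau m'$, $\supp(m)=\sigma$ and $\supp(m')\in T$. Put $u^\sigma=m-m'\neq0$. Applying \eqref{eq:farkas} to $A_\tau$ and $\supp(m')$, we get
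\begin{equation}\label{eq:usigma}
\langle\omega,u^\sigma\rangle>0,\qquad\deg u^\sigma\ge0.
\end{equation}
After extension by zero we also have $-u^\sigma\in L_\sigma$.

\begin{lemma}\label{lem:U}
For small $\delta>0$, the set $Y^\circ$ contains
$$\cU=\{p\in(\CC^*)^\tau\mid |p^{u^\sigma}|<\delta\text{ for all }\sigma\subseteq\tau,\ \sigma\notin T\}.$$
\end{lemma}

\begin{proof}
The support of a nonzero $z\in\ker_\CC(A_\tau)$ is not in $T$. By compactness there is $\delta>0$ with $\max_\sigma|z^{m^\sigma}|\ge\delta$ for all such $z$ of norm $1$. Let $p\in(\CC^*)^\tau\setminus Y^\circ$, and scale a common zero $\xi\neq0$ so that $z=(p_j\xi_j)_j$ has norm $1$. By \eqref{eq:usigma}, the symbol of $\partial^m-\partial^{m'}$ is $\xi^m$ or $\xi^m-\xi^{m'}$. In both cases $|z^m|\le|p^{u^\sigma}||z^{m'}|\le|p^{u^\sigma}|$. Hence $p\notin\cU$.
\end{proof}

In the coordinates $y=\log x_\tau$, the universal cover of $\cU$ is a convex tube. By \eqref{eq:usigma} it contains $V_r=\{y\mid\max_j|\Re y_j+r\omega_j|<1\}$ for all large $r$. In particular $Y^\circ$ is nonempty, hence connected and dense. Let $\widetilde Y$ be its universal cover.

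\begin{lemma}\label{lem:prop}
For $b\in\CC^d$, every local solution $h$ of $H_{A_\tau}(b)$ on $Y^\circ$ extends to $\widetilde Y$. Given a compact set $Z$ and a nonempty open set $V$ in $\widetilde Y$, there is a constant $C$, independent of $b$ and $h$, such that
$$\sup_Z|h|\le C^{1+\|b\|}\sup_V|h|.$$
\end{lemma}

\begin{proof}
The defining property of $N$ is the surjectivity of a linear map that depends polynomially on $p$. This map has holomorphic right inverses locally on $Y^\circ$. Lifting from symbols to operators, we get for $\|k\|=N$
$$\partial^k\equiv\sum_iQ_{ki}\sum_{j\in\tau}a_{ij}x_j\partial_j+Q_{k0}$$
modulo the left ideal generated by $I_{A_\tau}$. The operators $Q_{ki}$ have holomorphic coefficients and order less than $N$, and they do not involve $b$. Thus $M_{A_\tau}(b)$ is an integrable connection on $Y^\circ$, which proves the first claim.

We also get $\partial^kh=(\sum_ib_iQ_{ki}+Q_{k0})h$. So the vector $\mathbf h=(\partial^kh)_{\|k\|<N}$ satisfies $\|\partial_j\mathbf h\|\le C(1+\|b\|)\|\mathbf h\|$, with $C$ locally uniform on $Y^\circ$. Cauchy's inequalities bound $\mathbf h$ at one point of $V$ by a constant times $\sup_V|h|$, and Gronwall's inequality carries the bound to $Z$.
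\end{proof}

Given $p\in Y_\tau$, choose a path from $p$ to $\cU$ which lies in $Y^\circ$ except perhaps for its initial point, and a branch of $\log x_\tau$ at its end. By \eqref{eq:coeff} and Lemma \ref{lem:prop}, every $f\in\cG_p$ can be continued along this path. A logarithmic series is an \emph{expansion} of $f$ if it is a power series in $x_\ot$ whose coefficients converge, locally normally, to the continued $f_\alpha$ on the universal cover of $\cU$.

\begin{theorem}\label{thm:main}
Let $A$, $\tau$, $\beta$ and $p\in Y_\tau$ be arbitrary.
\begin{enumerate}
\item[i)] Every $f\in\cG_p$ has a unique expansion $\phi$. The map $f\mapsto\phi$ embeds $\cG_p$ in $\cS(T)$, and it is onto if $p\in Y^\circ$.
\item[ii)] If $f_\alpha\ne0$, then $o_\alpha=\min\{\deg v\mid v\in\supp\phi,\ v_\ot=\alpha\}$ exists. For every small ball $B$ centered at $p$ and all such $\alpha$,
$$\log\sup_B|f_\alpha|=-o_\alpha\log(2+\|\alpha\|)+O(2+\|\alpha\|).$$
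\item[iii)] Let $w$ be adapted to $\bs$. Then $f$ is Gevrey of order $\bs$ at $p$ if and only if $\phi\in\cN_w(H_A(\beta))$.
\end{enumerate}
In particular $\cG_p=\cG_p^\bs$ for large $\bs$, and for $p\in Y^\circ$ and any $\bs$,
\begin{equation}\label{eq:main}
\cG_p^\bs=\cS(T^\bs)=\{\phi\in\cN_w(H_A(\beta))\mid\phi\text{ is a power series in }x_\ot\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\cG$ be the space of formal solutions with coefficients holomorphic on $\widetilde Y$. Continuation embeds $\cG_p$ in $\cG$, and it is onto if $p\in Y^\circ$. Put $\rho=2+\|\alpha\|$, and let $\|f_\alpha\|$ be the supremum of $|f_\alpha|$ on a fixed nonempty relatively compact open subset of $\widetilde Y$. By Lemma \ref{lem:prop}, another choice of this set changes $\log\|f_\alpha\|$ by $O(\rho)$.

\emph{Step 1: we may replace $\sup_B|f_\alpha|$ by $\|f_\alpha\|$.} Let the $f_\alpha$ be holomorphic on a ball $B_0$ centered at $p$. A complex line through $p$ that meets $Y^\circ$ contains a circle centered at $p$ and lying in $B_0\cap Y^\circ$. Let $Z\subseteq B_0\cap Y^\circ$ be a compact neighborhood of this circle. The maximum principle on parallel discs gives $\sup_B|f_\alpha|\le\sup_Z|f_\alpha|$ for all small $B$. Since $B_0\cap Y^\circ$ is connected, it is covered by a component of its preimage in $\widetilde Y$ on which $f_\alpha$ agrees with its continuation. Lift $Z$ and an open subset of $B\cap Y^\circ$ to this component. Lemma \ref{lem:prop} then gives $\log\sup_B|f_\alpha|=\log\|f_\alpha\|+O(\rho)$.

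\emph{Step 2: the expansion exists.} Taking Taylor series at a point $q\in Y^\circ$ embeds $\cG$ in the dual of $M_A(\beta)/\sum_j(x_j-q_j)M_A(\beta)$. This space has finite dimension, because inverse images preserve holonomicity \cite[Theorem 3.2.3]{HTT}.

Let $0\ne f\in\cG$. Among its monodromy transforms along loops in $\cU$, choose a basis $\mathbf f$ of their span, with first entry $f$. The loops around the coordinate hyperplanes act on $\mathbf f$ by matrices $\exp(2\pi i\Lambda_j)$, where the $\Lambda_j$ can be chosen to commute. Then $\exp(-\sum_j\Lambda_j\log x_j)\,\mathbf f_\alpha$ is single valued on $\cU$, so it is the sum of a Laurent series. As the $\Lambda_j$ do not depend on $\alpha$, we obtain an expansion $\phi=\sum x^vp_v(\log x)$ of $f$.

The functions $x_\tau^\mu(\log x_\tau)^k$, with $\mu$ in a set of representatives of $\CC^\tau/\ZZ^\tau$, are linearly independent over the single valued functions. So the expansion is unique, even if convergence is only required on one $V_r$. By uniqueness and termwise differentiation, $\phi$ is a logarithmic solution. Lemma \ref{lem:prop} bounds all the entries of $\mathbf f_\alpha$ in terms of $\|f_\alpha\|$. Cauchy's inequalities on the torus $|x_j|=e^{-r\omega_j}$ therefore give, for each large $r$,
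\begin{equation}\label{eq:cauchy}
\|p_v\|\le C_r^{\,\rho}\,\|f_\alpha\|\,e^{r\Re\langle\omega,v_\tau\rangle}\qquad\text{for all $v$, with }\alpha=v_\ot.
\end{equation}

\emph{Step 3: $\phi\in\cS(T)$.} Suppose that a monomial of $\phi$ with exponent $v$ has type $\sigma\notin T$. Then $\sigma\subseteq\tau$. By Proposition \ref{prop:frob} ii), the vectors $v^k=v-ku^\sigma$, $k\ge1$, lie in $\supp\phi$, and they all have the same $\alpha$. By \eqref{eq:usigma}, $\deg v^k\le\deg v$. So Lemma \ref{lem:stirling} gives $\log\|p_{v^k}\|\ge-Ck$ for some $C$. On the other hand, \eqref{eq:cauchy} gives $\log\|p_{v^k}\|\le C'_r-kr\langle\omega,u^\sigma\rangle$. Choosing $r$ with $r\langle\omega,u^\sigma\rangle>C$ and letting $k\to\infty$, we get a contradiction.

\emph{Step 4: convergence and the upper bound.} Now let $\phi\in\cS(T)$ be arbitrary. It is a power series in $x_\ot$. The complex $T$ is contained in $T_{(\one,\bs)}$ for large $\bs$, and in $T_{w^\infty}$. So Corollary \ref{cor:nilsson} gives
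$$\deg v\ge-C\rho,\qquad\Re\langle\omega,v_\tau\rangle\ge\delta R_v-C\rho\qquad(v\in\supp\phi,\ \alpha=v_\ot).$$
The numbers $\deg v$ lie in finitely many cosets of $\ZZ$, so $o_\alpha$ exists. Since $R_v\ge\rho$,
$$-\deg(v)\log R_v\le-o_\alpha\log\rho+C\rho\log(R_v/\rho)\le-o_\alpha\log\rho+CR_v.$$
By Lemma \ref{lem:stirling}, for $y\in V_r$,
$$|e^{\langle y,v_\tau\rangle}p_v(y)|\le C(y)\,\rho^{-o_\alpha}\,e^{rC\rho}\,e^{(C'-r\delta)R_v},$$
where $C(y)$ is locally bounded and $C'$ does not depend on $r$. Fix a large $r$ with $r\delta>C'$, so that the last factor is summable over $\supp\phi$. Then the coefficients of $\phi$ converge on $V_r$. By Lemma \ref{lem:prop} they define some $f\in\cG$, whose expansion is $\phi$ by uniqueness, and
$$\log\|f_\alpha\|\le-o_\alpha\log\rho+O(\rho).$$
This completes the proof of i).

\emph{Step 5: the lower bound.} Take $v\in\supp\phi$ with $v_\ot=\alpha$ and $\deg v=o_\alpha$. We claim that $v$ can be chosen with $R_v=O(\rho)$. Let $\sigma\in T$ be the type of a monomial of $\phi$ with exponent $v$. The set $X=\{v'\in v+L\mid\nu(v')\subseteq\sigma\}$ lies in $\supp\phi$, and only finitely many such sets occur as $\alpha$ varies. The projection $X\to\NN^\os$ is injective. By Dickson's lemma, $X=X_0+L_\sigma$ with $X_0$ finite, and by Gordan's lemma the monoid $L_\sigma$ is finitely generated.

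Write $v$ as an element of $X_0$ plus a sum of generators $u$ of $L_\sigma$. Those with $u_\ot=0$ have $\deg u\ge0$, by \eqref{eq:farkas} and $T\subseteq T_\one(A_\tau)$, so we may delete them. At most $\|\alpha\|$ summands remain, which proves the claim. For this $v$ we have $o_\alpha=O(\rho)$ and $\log R_v=\log\rho+O(1)$. Now \eqref{eq:cauchy}, for one fixed $r$, and Lemma \ref{lem:stirling} give $\log\|f_\alpha\|\ge-o_\alpha\log\rho-O(\rho)$. This proves ii).

\emph{Step 6: Gevrey orders.} By Stirling's formula, $\log\prod_j(\alpha_j!)^{s_j-1}=\langle\bs-\one,\alpha\rangle\log\rho+O(\rho)$. Put
$$m_\alpha=o_\alpha+\langle\bs-\one,\alpha\rangle=\min\{\Re\langle(\one,\bs),v\rangle\mid v\in\supp\phi,\ v_\ot=\alpha\}.$$
By ii), $f\in\cG^\bs_p$ if and only if $m_\alpha\ge-C\rho/\log\rho$ for some $C$ and all $\alpha$ with $f_\alpha\ne0$. If $\phi\in\cS(T_{(\one,\bs)})$, this holds by Corollary \ref{cor:nilsson} i). Otherwise $\supp\phi$ contains a set $v+\NN u$ with $\langle(\one,\bs),u\rangle<0$, and $u_\ot\ne0$ because each $m_\alpha$ is finite. Along this set $\rho\to\infty$ and $m_\alpha\le C-\delta\rho$ with $\delta>0$, so the condition fails. Thus $f\in\cG_p^\bs$ if and only if $\phi\in\cS(T^\bs)$. Since $T^\bs=T\cap T_w$ and $\cS(T_w)=\cN_w(H_A(\beta))$, this proves iii).

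Finally, a logarithmic series is a power series in $x_\ot$ exactly when all its types are contained in $\tau$. This gives \eqref{eq:main}.
\end{proof}

For pointed $A$ and $\ot=\varnothing$, part i) gives back the convergence theorem of \cite[Theorem 6.4]{DMM}, on which the proofs in \cite{Fer20} rely.

For $\sigma\in T$, let $s(\sigma)$ be the least $s\ge1$ with $\sigma\in T^{s\one}$. By \eqref{eq:c} it is the value of a rational linear program. The \emph{Gevrey index} of $f$ is the infimum of the $s\ge1$ such that $f$ is Gevrey of order $s$.

\begin{cor}\label{cor:index}
The Gevrey index of a nonzero $f\in\cG_p$ is the maximum of $s(\sigma)$ over the types $\sigma$ occurring in its expansion. For $p\in Y^\circ$, the set of indices that occur as $\beta$ varies is exactly $\{s(\sigma)\mid\sigma\in T\}$.
\end{cor}

\begin{proof}
The first claim follows from Step 6 above. Given $\sigma\in T$, take $v$ with $v_j\notin\ZZ$ for $j\in\sigma$ and $v_j=0$ otherwise. Put $\beta=Av$ and $\gamma=v+L$, so that $J_\gamma=t^\sigma P$. If $\lambda$ extracts the coefficient of $t^\sigma$, then $\phi_\lambda\ne0$ and all its monomials have type $\sigma$.
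\end{proof}

\section{The dimension of the spaces of Gevrey solutions.}

Let $\Sigma$ be a subcomplex of a regular triangulation $T_w$ of $A$, with $\varnothing\in\Sigma$. For $p\in Y^\circ$, the cases $\Sigma=T^\bs$, $T$ and $T_w$ give $\cS(\Sigma)=\cG_p^\bs$, $\cG_p$ and $\cN_w(H_A(\beta))$. Let $\vol(\Sigma)$ be the sum of $\vol(\sigma)$ over the $\sigma\in\Sigma$ with $\#\sigma=d$. In particular $\vol(T)=\vol(\tau)$. For a class $\gamma$ put
$$\Sigma_\gamma=\{\sigma\in\Sigma\mid\nu(v)\subseteq\sigma\text{ for some }v\in\gamma\}.$$
Let $K_\gamma$ be the image of $J_\gamma$ in the Stanley--Reisner ring $P/\langle t^\sigma\mid\sigma\notin\Sigma\rangle$. The monomials with support in $\Sigma_\gamma$ form a basis of $K_\gamma$. Every member of $\Sigma_\gamma$ contains $\zeta(\gamma)$. We count classes in the manner of Saito \cite{Sai}.

\begin{lemma}\label{lem:classes}
Let $\eta\in\Sigma$. The map $v\mapsto b=A_{\overline\eta}v_{\overline\eta}$ induces a bijection from the classes $\gamma$ with $\zeta(\gamma)\subseteq\eta$ onto the finite set $(\ZZ^d\cap(\beta+\CC\eta))/\ZZ\eta$. For such a class and $\eta\subseteq\sigma\in\Sigma$, we have $\sigma\in\Sigma_\gamma$ if and only if $b\in\NN A+\ZZ\sigma$.
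\end{lemma}

\begin{proof}
We have $b-b'=-A_\eta(v-v')_\eta$, and the columns of $A_\eta$ are independent. So $b-b'\in\ZZ\eta$ if and only if $v-v'\in L$. Given $b\in\ZZ^d\cap(\beta+\CC\eta)$, write $b=Az$ with $z\in\ZZ^n$ and change the $\eta$--coordinates of $z$ to get a solution of $Av=\beta$. This proves surjectivity. Both conditions in the last claim say that $(v+u)_\os\in\NN^\os$ for some $u\in L$.
\end{proof}

For $\Sigma=T_w$, the next result corresponds to the length formula of \cite{Oku} and to \cite[Lemma 2.1]{Fer20}.

\begin{prop}\label{prop:dim}
For every $\beta$,
$$\dim\cS(\Sigma)=\sum_\gamma\dim K_\gamma/\Theta K_\gamma\ \ge\ \vol(\Sigma).$$
The sum is finite, and equality holds if and only if every $K_\gamma$ is free over $\CC[\Theta]$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:classes}, only finitely many $K_\gamma$ are nonzero. List the maximal simplices of $\Sigma$ as $\sigma_1,\dots,\sigma_l$. The monomials of $K_\gamma$ whose support lies in none of $\sigma_1,\dots,\sigma_{i-1}$ span a submodule. These submodules filter $K_\gamma$, and the $i$--th quotient $\mathfrak a_{\gamma,i}$ is a squarefree monomial ideal of $\CC[t_j\mid j\in\sigma_i]$. It is nonzero exactly when $\sigma_i\in\Sigma_\gamma$.

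The map $\CC[\Theta]\to\CC[t_j\mid j\in\sigma_i]$ is onto, and it is bijective if $\#\sigma_i=d$. So $K_\gamma$ is finitely generated over $\CC[\Theta]$, of rank $\#\{\sigma\in\Sigma_\gamma\mid\#\sigma=d\}$. If $\#\sigma=d$, then $\NN A+\ZZ\sigma=\ZZ^d$. By Lemma \ref{lem:classes}, such a $\sigma$ lies in $\Sigma_\gamma$ for exactly $[\ZZ^d:\ZZ\sigma]=\vol(\sigma)$ classes. Hence the ranks add up to $\vol(\Sigma)$. The formula now follows from Proposition \ref{prop:frob} i), and the rest from the graded Nakayama lemma.
\end{proof}

Put $\varepsilon(\Sigma)=\{\beta\mid\dim\cS(\Sigma)>\vol(\Sigma)\}$. For $\eta\in\Sigma$, let $H^i(\Sigma,\eta)$ be the cohomology of the graded complex
$$\cC^i(\Sigma,\eta)=\bigoplus_{\eta\subseteq\sigma\in\Sigma,\ \#\sigma=i}S_A[\partial_\sigma^{-1}]$$
with the \v Cech differential, where $S_A[\partial_\sigma^{-1}]$ is obtained by inverting $\partial_j$ for all $j\in\sigma$. In degree $b$, this complex has as a basis the simplices $\sigma\supseteq\eta$ with $b\in\NN A+\ZZ\sigma$.

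\begin{theorem}\label{thm:jumps}
We have
\begin{equation}\label{eq:jumps}
\varepsilon(\Sigma)=\bigcup_{\eta\in\Sigma}\ \bigcup_{i<d}\big(\CC\eta+\tdeg H^i(\Sigma,\eta)\big).
\end{equation}
If $\Sigma$ is any regular triangulation of $A_\tau$, this set equals
$$\varepsilon_\tau(A):=\bigcup_{F\text{ face of }\tau}\ \ \bigcup_{i<d-\dim F}\Big(\CC F+\tdeg H^i_{\langle\partial_j\mid j\in\tau\setminus F\rangle}\big(S_A[\partial_F^{-1}]\big)\Big).$$
In particular, for $p\in Y^\circ$ we have $\dim\cG_p=\vol(\tau)$ if and only if $\beta\notin\varepsilon_\tau(A)$.
\end{theorem}

\begin{proof}
The two computations below follow those of Hochster and Ishida, see \cite[Sections 5.3 and 6.2]{BH}. The module $K_\gamma$ is free over $\CC[\Theta]$ if and only if its \v Cech complex on $t_1,\dots,t_n$ has no cohomology in degrees less than $d$. For $k\in\ZZ^n$, put $\eta=\{j\mid k_j<0\}$ and $\eta'=\{j\mid k_j>0\}$. The part of multidegree $k$ of this complex has as a basis the sets $\sigma\supseteq\eta$ with $\sigma\cup\eta'\in\Sigma_\gamma$. If $j\in\eta'$, this family is stable under adding and removing $j$, so that part is acyclic.

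If $\eta'=\varnothing$, the family is $\{\sigma\in\Sigma_\gamma\mid\sigma\supseteq\eta\}$. It does not change when we replace $\eta$ by $\eta\cup\zeta(\gamma)$, and it is empty unless this set lies in $\Sigma$. So it suffices to consider the pairs $(\gamma,\eta)$ with $\zeta(\gamma)\subseteq\eta\in\Sigma$. By Lemma \ref{lem:classes}, they give exactly the complexes $\cC^\bullet(\Sigma,\eta)_b$ with $b\in\ZZ^d\cap(\beta+\CC\eta)$. Proposition \ref{prop:dim} now gives \eqref{eq:jumps}.

Let $\Sigma$ triangulate $A_\tau$, and let $F$ be the smallest face of $\tau$ containing $\eta$. We claim that
\begin{equation}\label{eq:local}
H^i(\Sigma,\eta)_b\cong H^{i-\dim F}_{\langle\partial_j\mid j\in\tau\setminus F\rangle}\big(S_A[\partial_F^{-1}]\big)_b.
\end{equation}
The faces of the cone $Q=\pos(\tau)+\RR\eta=\pos(\tau)+\RR F$ are the cones $\pos(F')+\RR F$, for the faces $F'\supseteq F$ of $\tau$. Let $W$ be the union of the relative interiors of those with $b\in\NN A+\ZZ F'$. It is open in $Q$. The cones $\pos(\sigma)+\RR\eta$, for $\eta\subseteq\sigma\in\Sigma$, subdivide $Q$. By \eqref{eq:face}, $W$ is the union of the relative interiors of those with $b\in\NN A+\ZZ\sigma$, and these are open cells of dimension $\#\sigma$. So the left side of \eqref{eq:local} is the compactly supported cohomology $H^i_c(W;\CC)=H_c^{i-\dim F}(W/\RR F;\CC)$.

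Now consider the surjection $\RR_{\ge0}^{\tau\setminus F}\to Q/\RR F$ given by the columns of $A$. Its fibers are convex. It is proper, because some linear form vanishes on $F$ and is positive on $\tau\setminus F$. By the Vietoris--Begle theorem, $W/\RR F$ and its preimage have the same compactly supported cohomology. The preimage is the union of the open orthants $\RR^\sigma_{>0}$ with $b\in\NN A+\ZZ(F\cup\sigma)$. Its cellular cochain complex is the degree $b$ part of the \v Cech complex that computes the right side of \eqref{eq:local}. This proves the claim. Since each face $F$ contains some $\eta\in\Sigma$ with $\CC\eta=\CC F$, we get $\varepsilon(\Sigma)=\varepsilon_\tau(A)$.
\end{proof}

If $\ot=\varnothing$ and $p\in Y^\circ$, then $\dim\cG_p=\rank M_A(\beta)$. So in this case $\varepsilon_\tau(A)=\varepsilon(A)$, which for pointed $A$ is a form of the main theorem of \cite{MMW}. It follows that
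\begin{equation}\label{eq:epsA}
\varepsilon(T_w)=\varepsilon(A)\qquad\text{for every generic }w.
\end{equation}
Note also that only simplices with $\#\eta<d$ contribute to \eqref{eq:jumps}. Hence $\varepsilon(\Sigma)$ lies in a countable union of hyperplanes.

\begin{prop}\label{prop:dense}
Either $\varepsilon(\Sigma)=\varepsilon(A)$, or $\varepsilon(\Sigma)$ is Zariski dense in $\CC^d$. If $A$ is pointed and $\Sigma\ne T_w$, it is Zariski dense.
\end{prop}

\begin{proof}
Assume that $\varepsilon(\Sigma)$ is not Zariski dense. Call $\eta\in\Sigma$ \emph{full} if every facet of $T_w$ containing $\eta$ lies in $\Sigma$. In that case $\cC^\bullet(\Sigma,\eta)=\cC^\bullet(T_w,\eta)$.

Suppose that $\eta$ is not full. We first show that $H^d(\Sigma,\eta)=0$. Let $\sigma_0\in\Sigma$ contain $\eta$, with $\#\sigma_0=d$. Since $\pos(A)+\RR\eta$ is convex, there are facets $\sigma_0,\dots,\sigma_l$ of $T_w$ containing $\eta$ such that consecutive ones share $d-1$ elements and only $\sigma_l$ is outside $\Sigma$. Each $\sigma_i\cap\sigma_{i+1}$ lies in no proper face of $A$, so by \eqref{eq:face} it is a basis element in every degree $b$. Its coboundary is $\pm\sigma_i\pm\sigma_{i+1}$, where $\sigma_l$ is read as $0$. Hence $\sigma_0$ is a coboundary.

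Write $[\sigma]$ for the smallest face of $A$ containing $\sigma$. For a set $\cF$ of faces of $A$ that is closed under enlargement, let $\cC_\cF$ be the cochain complex with basis $\{\sigma\in\Sigma\mid\sigma\supseteq\eta,\ [\sigma]\in\cF\}$. It has a filtration whose quotients are the complexes $\cC_G$, $G\in\cF$, with basis $\{\sigma\in\Sigma\mid\sigma\supseteq\eta,\ [\sigma]=G\}$. By \eqref{eq:face}, each $\cC^\bullet(\Sigma,\eta)_b$ is of the form $\cC_\cF$.

Fix a face $G$. Let $b=b_0-k\sum_{j\in G}a_j$, with $b_0\in\NN A$ and $k$ large in terms of $b_0$. Then $b\in\NN A+\ZZ G'$ exactly for the faces $G'\supseteq G$. The Zariski closure of the set of these $b$ contains $\NN A$, so it is $\CC^d$. Hence one of them lies outside $\varepsilon(\Sigma)$. By \eqref{eq:jumps} and the vanishing of $H^d$, the complex $\cC_{\{G'\supseteq G\}}$ is acyclic. By descending induction on $G$, every $\cC_G$ is acyclic, and so is $\cC^\bullet(\Sigma,\eta)$. Thus only full simplices contribute to \eqref{eq:jumps}, and \eqref{eq:epsA} gives $\varepsilon(\Sigma)\subseteq\varepsilon(A)$.

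Conversely, let $G$ be a face of $A$, and let $\eta$ be maximal among the simplices of $\Sigma$ contained in $G$. For this $\eta$, the complex $\cC_{[\eta]}$ has the single basis element $\eta$. It is not acyclic, so $\eta$ is full. Then $\eta$ is also maximal among the simplices of $T_w$ contained in $G$, and so $\CC\eta=\CC G$. By \eqref{eq:local} for $T_w$, the contribution of $\eta$ to $\varepsilon(\Sigma)$ equals that of $G$ to $\varepsilon(A)$. Hence $\varepsilon(\Sigma)=\varepsilon(A)$. If $A$ is pointed, we may take $G=\varnothing$. Then $\varnothing$ is full, which means that $\Sigma=T_w$.
\end{proof}

\begin{theorem}\label{thm:equal}
Let $p\in Y^\circ$ and let $w$ be adapted to $\bs$. For arbitrary $A$ and $\tau$, the following are equivalent:
\begin{enumerate}
\item[i)] $a_j\in s_j\Delta_\tau$ for all $j\notin\tau$;
\item[ii)] $T^\bs=T_w$;
\item[iii)] $\cG_p^\bs=\cN_w(H_A(\beta))$ for all $\beta$;
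\item[iv)] $\cG_p^\bs=\cN_w(H_A(\beta))$ for some $\beta\notin\varepsilon(T^\bs)$.
\end{enumerate}
When they hold, $\dim\cG_p^\bs=\vol(\tau)$ if and only if $\beta\notin\varepsilon(A)$. When they fail and $A$ is pointed, $\dim\cG_p^\bs$ exceeds its minimum $\vol(T^\bs)$ on a Zariski dense set of parameters.
\end{theorem}

\begin{proof}
Assume i). If $\langle c,a_i\rangle\le1$ for all $i\in\tau$, then $\langle c,a_j\rangle\le s_j$ for all $j\notin\tau$, so $T^\bs=T$. Also $\pos(\tau)=\pos(A)$, so the inclusion $T\subseteq T_w$ is an equality.

Assume ii) and let $j\notin\tau$. Then $a_j=\sum_{i\in\sigma}y_ia_i$ with $\sigma\in T^\bs$ and $y_i\ge0$. A vector $c$ as in \eqref{eq:c} for $(\one,\bs)$ gives $\sum_iy_i=\langle c,a_j\rangle\le s_j$, which proves i).

By \eqref{eq:main} and Corollary \ref{cor:nilsson}, ii) implies iii). Since $\varepsilon(T^\bs)\neq\CC^d$, iii) implies iv). Under iv), Proposition \ref{prop:dim} gives $\vol(T^\bs)\ge\vol(T_w)$, so $T^\bs$ contains every facet of $T_w$ and ii) holds. The last two assertions follow from \eqref{eq:epsA} and Proposition \ref{prop:dense}.
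\end{proof}

For large $\bs$, condition i) reads $\pos(\tau)=\pos(A)$. So pointedness can be dropped from \cite[Theorem 3.4]{Fer20}. For pointed $A$, the hypothesis on the cones is necessary for the dimension statement of that theorem as well.

\begin{theorem}\label{thm:bound}
If $\rank(A_\tau)=d$, then for all $\beta$ and all $p\in Y_\tau$,
$$\dim\cG_p\le\binom{d}{\lfloor d/2\rfloor}+\binom{d-1}{\lfloor(d-1)/2\rfloor}\big(\vol(\tau)-1\big).$$
For every $d\ge1$ and every positive value of $\vol(\tau)$, equality is attained with $A$ pointed and $S_A$ normal.
\end{theorem}

\begin{proof}
Order the facets $\sigma_i$ of $T$ so that each one after the first shares $d-1$ elements with an earlier one. By Theorem \ref{thm:main} and the proof of Proposition \ref{prop:dim}, $\dim\cG_p$ is at most the total number of minimal generators of the ideals $\mathfrak a_{\gamma,i}$, and exactly $\vol(\tau)$ of these ideals are nonzero. The supports of the minimal generators of $\mathfrak a_{\gamma,i}$ form an antichain of subsets of $\sigma_i$. They all contain $\zeta(\gamma)$. If $i>1$, they also contain the element of $\sigma_i$ that is missing from an earlier neighbor. So they have a common element unless $i=1$ and $\gamma\subseteq\ZZ^n$, and this happens for at most one pair $(\gamma,i)$. The bound follows from Sperner's theorem: an antichain of subsets of an $r$--element set has at most $\binom r{\lfloor r/2\rfloor}$ members.

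For sharpness, let $m\ge1$ and $k=\lceil d/2\rceil$. Consider the cone in $\RR^d$ generated by the unit vectors $e_i$ and the vectors $(d+1)\sum_{i\in I}e_i-\one$ with $\#I=k$. The sum of the coordinates is positive on all these vectors, so the cone is pointed. Let the columns of $A$ be $me_1,e_2,\dots,e_d$, followed by nonzero generators of the monoid of lattice points of the cone. Then $S_A$ is normal. Take $\tau=\{1,\dots,d\}$, $\beta=-\one$ and $p\in Y^\circ$. Then $\vol(\tau)=m$, and $T$ consists of all subsets of $\tau$.

For $\sigma\subseteq\tau$ we have $\NN A+\ZZ\sigma=\NN A+\sum_{i\in\sigma}\ZZ e_i$. This set contains $\beta$ if $\#\sigma\ge k$. It does not if $\#\sigma<k$, because the form $\sum_{i\notin\sigma}y_i$ is then nonnegative on it and negative at $\beta$. For $0\le r<m$, let $\gamma_r$ be the class with $v_1\in r/m+\ZZ$ and all other coordinates integral. By Lemma \ref{lem:classes}, the minimal members of $T_{\gamma_r}$ are all the $k$--element subsets of $\tau$ if $r=0$, and those that contain $1$ if $r>0$. Since $\Theta$ generates the maximal graded ideal of $\CC[t_1,\dots,t_d]$, Proposition \ref{prop:dim} gives $\dim\cG_p=\binom dk+(m-1)\binom{d-1}{k-1}$, which is the stated bound.
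\end{proof}

\begin{remark}
The dimension formula also applies at a point $p$ that lies in the set $Y^\circ$ attached to a subset $\tau'\subseteq\tau$. Indeed, the Gevrey series of order $\bs$ along $Y_\tau$ at $p$ are those of order $(\one_{\tau\setminus\tau'},\bs)$ along $Y_{\tau'}$. At the remaining points, Theorems \ref{thm:main} and \ref{thm:bound} give the order of each solution and bound the dimension, but we do not compute the dimension there.
\end{remark}

\begin{example}
Let $\tau=\{1,2\}$ and $p\in Y^\circ$, and consider
$$A=\begin{pmatrix}1&0&3\\0&1&-1\end{pmatrix},\qquad A'=\begin{pmatrix}1&0&2&2\\0&1&1&-1\end{pmatrix}.$$
The matrix $A$ is used in \cite[Example 3.6]{Fer20} to show that $\cG_p\ne\cN_{w^\infty}(H_A(\beta))$ for generic $\beta$. Here $\varepsilon(A)=\varnothing$ and $\vol(T_{w^\infty})=2$, so the Nilsson space always has dimension two. We have $\NN A=\{b\in\ZZ^2\mid b_1\ge0,\ b_1+3b_2\ge0\}$, $\NN A+\ZZ a_1=\ZZ^2$ and $\NN A+\ZZ a_2=\{b\in\ZZ^2\mid b_1\ge0\}$. Therefore
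$$\varepsilon_\tau(A)=\{\beta\in\ZZ^2\mid\beta_1\ge0,\ \beta_1+3\beta_2<0\}.$$
The Gevrey and Nilsson spaces coincide exactly on this Zariski dense set, and $\dim\cG_p=1$ outside it.

For $A'$ we find $s(\{1,2\})=3$ and $s(\{1\})=2$. For very generic $\beta$, every nonzero formal solution along $Y_\tau$ has Gevrey index $3$. By the proof of Corollary \ref{cor:index}, the index $2$ occurs for $\beta=(\beta_1,0)$ with $\beta_1\notin\ZZ$.
\end{example}

\end{document}
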